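\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\HH{\mathbb H}
\newcommand\RR{\mathbb R}
\newcommand\fa{\mathfrak a}
\newcommand\cS{\mathcal S}
\newcommand\cK{\mathcal K}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\eps{\varepsilon}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\capa{\operatorname{cap}}
\newcommand\osc{\operatorname*{osc}}
\newcommand\step[2]{\smallskip\noindent\textbf{Step #1} (#2).}

\begin{document}

\title[Optimal regularity at corner points]{Optimal regularity at corner points for boundary-degenerate variational equations and inequalities}
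\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study variational equations and obstacle problems for elliptic operators which degenerate linearly on the boundary of a half-space and have an arbitrary inward drift there. Dirichlet data are prescribed only on the non-degenerate boundary. We prove a Wiener criterion for the corner points where the two boundary portions meet, and we show that the H\"older estimate up to the boundary is equivalent to a capacity density condition. The source function may lie in the full admissible range of Lebesgue spaces. At transversal corners we find the exact regularity exponent, which is the first zero of a hypergeometric function. For smooth data and non-integer $\alpha$, all solutions are of class $C^\alpha$ if and only if $\alpha$ does not exceed this exponent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
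Elliptic operators of the form
\begin{equation}\label{eq:A}
Au=-y\operatorname{tr}(aD^2u)-b\cdot Du+cu,\qquad z=(x,y)\in\HH:=\RR^{n-1}\times(0,\infty),\quad n\ge2,
\end{equation}
arise from the porous medium equation \cite{DH,Koch} and from the Heston model in finance. If $b^n>0$ on $\partial\HH$, it is natural to prescribe Dirichlet data only on the part of the domain boundary that lies in $\HH$. This part meets $\partial\HH$ at \emph{corner points}.

Feehan and Pop \cite[Theorems 1.11, 1.13 and 1.20]{FP} proved that variational solutions to $Au=f$ and to $\min\{Au-f,u-\psi\}=0$ are H\"older continuous up to the corner points, with an unspecified exponent. They assume that $b=\beta ae_n+O(y)$ for a constant $\beta>0$, that the domain obeys interior and exterior cone conditions, and that $f\in L^s(y^{\beta-1})$ with $s>\max\{2n,n+\beta\}$. For the obstacle problem they take $f$ bounded and $\psi$ twice weakly differentiable, with $A\psi$ bounded above. The question of better regularity at the corners is raised in \cite[after Remark 1.14]{FP} and again in \cite{DF,Feehan,FPhigher}.

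In this article we remove the structure condition on $b$, and we establish:
\begin{enumerate}
\item A supremum estimate on every open set, for the sharp range $s>n+\beta-1$;
\item A necessary and sufficient condition for continuity at a corner point;
\item A necessary and sufficient condition for the H\"older estimate, for the same range of $s$ and for obstacles that are merely H\"older continuous;
\item The exact regularity exponent at a transversal corner, whether it is smaller or larger than one.
\end{enumerate}

\subsection{Summary of main results}

\subsubsection{Mathematical preliminaries}
Let $\Omega\subset\bar\HH$ be any relatively open set, and put
\[
F:=\bar\HH\setminus\Omega,\qquad \Gamma_0:=\Omega\cap\partial\HH,\qquad \Gamma:=\bar\Omega\cap F,\qquad \Sigma:=\Gamma\cap\partial\HH.
\]
Thus $\Sigma$ is the set of corner points. In the notation of \cite{FP}, $\Omega=\mathscr O\cup\Gamma_0$ and $\Gamma=\bar\Gamma_1$. A \emph{cube} is a set $Q_r(\zeta):=\{z\in\bar\HH:|z-\zeta|_\infty<r\}$ with $\zeta=(x_\zeta,y_\zeta)\in\bar\HH$, and $Q_r:=Q_r(0)$. Our results are local, so we work in $Q_1$.

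\begin{assump}\label{assump}
There is a constant $\Lambda\ge1$ with the following properties. The function $\beta=\beta(x)$ is $\Lambda$-Lipschitz and $\Lambda^{-1}\le\beta\le\Lambda$. The matrix $M$, which need not be symmetric, the vector $B$ and the function $c$ are measurable on $Q_1$, and
\[
M\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2\quad(\xi\in\RR^n),\qquad |M|+y^{1/2}|B|+|c|\le\Lambda.
\]
\end{assump}

We set $d\omega:=y^{\beta(x)}dz$, $d\mu:=y^{\beta(x)-1}dz$, and
\[
\fa_0(u,v):=\int(MDu\cdot Dv+v\,B\cdot Du)\,d\omega,\qquad \fa(u,v):=\fa_0(u,v)+\int cuv\,d\mu.
\]
The bilinear forms of \cite{FP} are of this type, with constant $\beta$, once their coefficients are extended to $F$ by $M=I$, $B=0$, $c=0$.

More generally, consider an operator \eqref{eq:A} such that
\begin{equation}\label{eq:coeff}
\begin{gathered}
a\text{ is symmetric, Lipschitz and strictly elliptic},\qquad c\text{ is bounded},\\
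b(\cdot,0)\text{ is Lipschitz},\qquad \inf b^n(\cdot,0)>0,\qquad b(x,y)=b(x,0)+O(\sqrt y).
\end{gathered}
\end{equation}
Define
\[
\beta(x):=\frac{b^n(x,0)}{a^{nn}(x,0)},\qquad \mathbf d(x):=\frac{b(x,0)}{\beta(x)}-a(x,0)e_n,\qquad M\xi:=a\xi+(\mathbf d\cdot\xi)e_n-\xi_n\mathbf d.
\]
Then $M-a$ is antisymmetric, $\mathbf d\cdot e_n=0$, and $\beta M\xi\cdot e_n=b\cdot\xi$ on $\partial\HH$. Derivatives of $\beta$ contribute terms of size $y|\log y|$. Hence
\[
Au=-y^{1-\beta}\operatorname{div}(y^\beta MDu)+yB\cdot Du+cu\qquad\text{with }|B|\le Cy^{-1/2}.
\]
So Assumption \ref{assump} holds, and $\fa(u,v)=\int(Au)v\,d\mu$ if $u$ is $C^2$ and $v$ is Lipschitz with compact support, possibly meeting $\partial\HH$. We need this special form only for the exact exponents.

\begin{hyp}[Lipschitz coefficients]\label{hyp:A}
The form $\fa$ arises in this way from an operator obeying \eqref{eq:coeff} on $\bar Q_1$.
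\end{hyp}

For relatively open $U\subset Q_1$, let $H^1(U)$ consist of the $u\in W^{1,2}_{\rm loc}(U\cap\HH)$ with $\int u^2d\mu+\int|Du|^2d\omega<\infty$. Let $H^1_0(U)$ be the closure in $H^1(U)$ of $\Lip_c(U)$, the Lipschitz functions with compact support in $U$. These need not vanish on $U\cap\partial\HH$. Given a cube $Q$, we say that $w\in H^1(\Omega\cap Q)$ \emph{vanishes on $F$} if $\eta w\in H^1_0(\Omega\cap Q)$ for all $\eta\in\Lip_c(Q)$. We then extend $w$ by zero to an element of $H^1(Q)$. Throughout,
\[
N:=n-1+\sup\beta,\qquad N<s\le\infty,\qquad \sigma:=1-N/s,\qquad \|f\|:=\|f\|_{L^s(\mu)}.
\]

\begin{defn}[Solutions]\label{defn:sol}
Let $Q\subset Q_1$ be a cube and $f\in L^s(Q,\mu)$. Let $g$ be bounded and continuous on $\Gamma\cap Q$. Let $\psi$ be either $-\infty$, or bounded and continuous on $\bar\Omega\cap Q$ with $\psi\le g$ on $\Gamma\cap Q$. A \emph{solution on $Q$} is a function $u\in H^1(\Omega\cap Q)$ such that $u\ge\psi$,
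\begin{equation}\label{eq:VI}
\fa(u,v)\ge\int fv\,d\mu\qquad\text{for all }v\in H^1_0(\Omega\cap Q)\text{ with }u+v\ge\psi,
\end{equation}
and $u=g$ on $\Gamma$ in the following sense: if $Q'\subset Q$ is a cube and $\ell\le g\le k$ on $\Gamma\cap Q'$ for constants $\ell,k$, then $(u-k)^+$ and $(\ell-u)^+$ vanish on $F$ in $Q'$.
\end{defn}

The case $\psi=-\infty$ is the \emph{variational equation}; terms involving $\psi$ are then omitted from all estimates. By Lemma \ref{lem:lattice}, the boundary condition holds if $g$ has a continuous $H^1$ extension such that $u-g$ vanishes on $F$.

\subsubsection{Supremum bounds and continuity}

\begin{thm}[Supremum estimate]\label{thm:sup}
There is $C=C(n,\Lambda,\sigma)$ such that, for every $\Omega$ and every solution on $Q_1$,
\[
\sup_{\Omega\cap Q_{7/8}}|u|\le C\big(\|u\|_{L^2(\mu)}+\|f\|+\sup|g|+\sup\psi^+\big).
\]
\end{thm}

For a compact subset $K$ of a cube $Q$, let $\capa(K,Q)$ be the infimum of $\int|Dv|^2d\omega$ over $v\in\Lip_c(Q)$ with $v\ge1$ on $K$. The \emph{capacity density} of $F$ is
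\[
\delta(\zeta,r):=\frac{r^2\capa\big(F\cap\bar Q_r(\zeta),\,Q_{4r}(\zeta)\big)}{\omega(Q_r(\zeta))}.
\]
We call $\zeta\in\Gamma$ \emph{regular} if $\sup_{\Omega\cap Q_r(\zeta)}|u-g(\zeta)|\to0$ as $r\to0$ for every solution on every cube centered at $\zeta$.

\begin{thm}[Wiener criterion at corner points]\label{thm:wiener}
A point $\zeta\in\Sigma\cap Q_1$ is regular if and only if
\[
\int_0\delta(\zeta,r)\,\frac{dr}r=\infty.
\]
If the integral converges, continuity already fails for the variational equation with $f=0$ and $g=0$.
\end{thm}

\subsubsection{H\"older continuity up to the boundary}

\begin{thm}[H\"older estimate and its converse]\label{thm:holder}
Suppose that $\delta(\zeta,r)\ge\delta_0>0$ for all $\zeta\in\Gamma\cap Q_{3/4}$ and $r<1/16$. There is $\alpha_0=\alpha_0(n,\Lambda,\delta_0)\in(0,1)$ with the following property. If $0<\alpha\le\min\{\alpha_0,\sigma\}$ and $g,\psi\in C^\alpha$, then every solution on $Q_1$ is continuous on $\bar\Omega\cap Q_{1/2}$, equals $g$ on $\Gamma\cap Q_{1/2}$, and obeys
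\begin{equation}\label{eq:holder}
\|u\|_{C^\alpha(\bar\Omega\cap Q_{1/2})}\le C\big(\|u\|_{L^2(\mu)}+\|f\|+\|g\|_{C^\alpha}+\|\psi\|_{C^\alpha}\big),
\end{equation}
where $C=C(n,\Lambda,\delta_0,\sigma,\alpha)$.

Conversely, if this conclusion holds for some $\alpha\in(0,1)$, $s$ and $C$, then $\delta(\zeta,r)$ has a positive lower bound for $\zeta\in\Gamma\cap Q_{1/4}$ and small $r$.
\end{thm}

By \eqref{eq:sob} below, the hypothesis holds if $F\cap Q_r(\zeta)$ has Lebesgue measure at least a fixed multiple of $r^n$. In particular it holds under a uniform exterior cone condition. Our H\"older spaces are Euclidean, and the spaces $C^\alpha_s$ of \cite{FP} obey $C^\alpha\subset C^\alpha_s\subset C^{\alpha/2}$ on bounded sets. Thus Theorem \ref{thm:holder} contains \cite[Theorems 1.11 and 1.13]{FP}. Remark \ref{rmk:LS} covers the obstacles of \cite[Theorem 1.20]{FP}.

\subsubsection{Optimal regularity at transversal corners}
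Write $x=(x_1,x')$. After a rotation in $x$, a $C^2$ boundary transversal to $\partial\HH$ has the following local form.

\begin{hyp}[Transversal corner]\label{hyp:corner}
$\Omega=\{t>0\}$, where $t:=x_1-\Psi(x',y)$, $\Psi\in C^2(\RR^{n-1})$ and $\Psi(0)=0$.
\end{hyp}

At $\zeta\in\Sigma$ let $\nu:=Dt$, an inner normal to $\Gamma$. With all coefficients evaluated at $\zeta$, define $\theta\in(0,\pi)$ and $\kappa\in\RR$ by
\begin{equation}\label{eq:theta}
\cos\theta=-\frac{a\nu\cdot e_n}{\sqrt{(a\nu\cdot\nu)\,a^{nn}}},\qquad
\kappa\sin\theta-\beta\cos\theta=\frac{b\cdot\nu}{\sqrt{(a\nu\cdot\nu)\,a^{nn}}}.
\end{equation}
Consider the function
\begin{equation}\label{eq:phi}
\phi_\lambda(\varphi):=e^{i\lambda\varphi}\,{}_2F_1\Big(-\lambda,\frac{\beta-i\kappa}2;\beta;1-e^{-2i\varphi}\Big),
\end{equation}
continued analytically from $\varphi=0$ along $[0,\pi)$. It is real, and we define the \emph{corner exponent}
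\[
\lambda_*(\zeta):=\min\{\lambda>0:\phi_\lambda(\theta)=0\}.
\]
Lemma \ref{lem:exponent} shows that this minimum exists and that
\begin{equation}\label{eq:sign}
\lambda_*<1,\ \ \lambda_*=1,\ \ \lambda_*>1\qquad\text{according as}\qquad b\cdot\nu>0,\ \ b\cdot\nu=0,\ \ b\cdot\nu<0.
\end{equation}

\begin{thm}[Optimal H\"older exponent]\label{thm:optimal}
Assume Hypotheses \ref{hyp:A} and \ref{hyp:corner}, and let $0<\lambda\le\lambda_*$ on $\Sigma\cap Q_1$. Let $\gamma\in(0,1)$ obey $\gamma\le1-N/s$ and $\gamma\ne\lambda$. If $g,\psi\in C^\gamma$, then every solution on $Q_1$ obeys
\[
\|u\|_{C^{\min\{\gamma,\lambda\}}(\bar\Omega\cap Q_{1/2})}\le C\big(\|u\|_{L^2(\mu)}+\|f\|+\|g\|_{C^\gamma}+\|\psi\|_{C^\gamma}\big),
\]
with $C$ independent of $u,f,g,\psi$.
\end{thm}

\begin{thm}[Optimal regularity for smooth data]\label{thm:smooth}
Assume Hypotheses \ref{hyp:A} and \ref{hyp:corner}, with $a,b,c,\Psi$ smooth. For non-integer $\alpha>0$, the following are equivalent.
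\begin{enumerate}
\item $\alpha\le\lambda_*(\zeta)$ for every $\zeta\in\Sigma\cap Q_1$.
\item For every cube $Q\subset Q_1$ and all $f,g\in C^\infty(\bar Q)$, every solution to the variational equation on $Q$ belongs to $C^\alpha_{\rm loc}(\bar\Omega\cap Q)$.
\end{enumerate}
\end{thm}

No compatibility condition on $f$ and $g$ is needed in (2).

\begin{exmp}[Values of the corner exponent]
The structure condition of \cite{FP} forces $\kappa=0$. If also $\beta=2$, then $\phi_\lambda(\varphi)=\sin((\lambda+1)\varphi)/((\lambda+1)\sin\varphi)$, so $\lambda_*=\pi/\theta-1$. Thus every positive exponent occurs.

For the Heston operator on the quadrant $\{x>0\}$, the number $b\cdot\nu$ is the interest rate minus the dividend yield. By \eqref{eq:sign}, solutions with smooth data are $C^1$ up to the corner when this number is negative, and can fail to be Lipschitz when it is positive.
\end{exmp}

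\begin{rmk}[Sharpness in $s$]
Let $A=-y\Delta-\beta\partial_y$ with $\beta$ constant, $\Omega=\bar\HH$, and $\ell:=\log(3n/|z|)$. The unbounded function $\log\ell$ has $|A\log\ell|\le C/(|z|\ell)\in L^N(\mu)$. The function $u=|z|^\sigma/\ell$ has $|Au|\le C|z|^{\sigma-1}/\ell\in L^s(\mu)$. Since $N>1$, both are variational solutions on $Q_1$. So neither the range $s>N$ nor the exponent $1-N/s$ can be improved.
\end{rmk}

We do not compute the exponent at tangential or non-smooth corners. Theorem \ref{thm:smooth} has no analogue for obstacle problems: Kim, Jeon and Oh \cite{KJO} show that their solutions need not be $C^1$ where the free boundary touches $\Gamma_0$.

\subsection{Connections with previous research}
Regularity at points of $\Gamma_0$ is well understood; see \cite{DH,Koch,FPschauder,FPhigher} and, for weights $y^\beta$ with constant $\beta$, \cite{STV,DP}. Proposition \ref{prop:flat} is a version of such results for our notion of solution, and we include it for completeness. Weights with a variable exponent were used by Epstein and Mazzeo \cite{EM} for Kimura operators.

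Wiener's criterion was extended to measurable coefficients in \cite{LSW}, to $A_2$ weights in \cite{FJK}, and to metric measure spaces in \cite{BMS,Bjorn}. The weight $|y|^\beta$ is not in $A_2$ when $\beta\ge1$. For the symmetric homogeneous equation without lower-order terms, however, Theorem \ref{thm:wiener} is close to the metric theory. Aikawa \cite{Aikawa} found the link between H\"older estimates and capacity density for the Laplacian. See \cite{CHMPZ} for uniformly elliptic operators and Hara \cite{Hara} for weighted Poisson equations. Theorems \ref{thm:wiener} and \ref{thm:holder} carry these ideas to \eqref{eq:A} with a general drift, a singular source and an obstacle.

For strictly elliptic operators it is classical that homogeneous solutions in a wedge govern regularity at corners; see Grisvard \cite{Grisvard} and, for mixed Dirichlet and oblique problems, Lieberman \cite{Lieberman}. The reduction to the model operator \eqref{eq:model} by a shear is also used in \cite{KJO}, for a free boundary tangent to $\partial\HH$. We know of no earlier determination of the exponent at a fixed corner for \eqref{eq:A}.

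\subsection{Mathematical highlights and guide to the article}
The normal drift is absorbed into the exponent of the weight, and the tangential drift into the antisymmetric part of $M$. In \S\ref{sec:sob} we prove a Sobolev inequality with the critical exponent. In \S\ref{sec:sup} we combine it with De Giorgi's iteration and Moser's logarithmic argument \cite{Moser}. Section \ref{sec:wiener} uses Stampacchia's potentials and truncations \cite{Stampacchia} to obtain a boundary estimate of Maz'ya's type \cite{Mazya}. Section \ref{sec:holder} treats H\"older continuity; that solutions inherit the modulus of continuity of the obstacle is a principle going back to \cite{CK}. Section \ref{sec:flat} applies Caffarelli's compactness method \cite{Caffarelli} along $\Gamma_0$. In \S\ref{sec:corner} we construct a barrier that attains the exponent $\lambda_*$ itself, even when $\lambda_*$ varies along $\Sigma$.

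\subsection{Notation and conventions}
Suprema, infima and oscillations of Sobolev functions are essential ones. We write $X\approx Y$ if $C^{-1}X\le Y\le CX$. For non-integer $\alpha$, $C^\alpha$ means $C^{\lfloor\alpha\rfloor,\alpha-\lfloor\alpha\rfloor}$. All cubes lie in $Q_1$. In \S\S\ref{sec:sob}--\ref{sec:wiener}, constants depend only on $n$, $\Lambda$ and, when a source is present, $\sigma$. We use the classical local theory of strictly elliptic equations \cite[Chapters 6 and 8]{GT} freely.

\section{Sobolev and Poincar\'e inequalities for weights with variable exponent}\label{sec:sob}

Let $Q=Q_r(\zeta)$. Since $\beta$ is Lipschitz, $\rho^{\beta(x)}\approx\rho^{\beta(x_\zeta)}$ on $Q$ whenever $r\le\rho\le1$. It follows that
\begin{equation}\label{eq:vol}
\omega(Q)\approx r^n(r+y_\zeta)^{\beta(x_\zeta)},\qquad \mu(Q)\approx\frac{\omega(Q)}{r+y_\zeta},\qquad \frac{d\omega}{\omega(Q)}\le C\frac{d\mu}{\mu(Q)}\ \text{ on }Q.
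\end{equation}
In particular both measures are doubling. We write
\[
\|v\|_{q,Q}:=\Big(\frac1{\mu(Q)}\int_Q|v|^qd\mu\Big)^{1/q},\qquad p:=\frac{2N}{N-1}.
\]

\begin{lem}[Sobolev and Poincar\'e inequalities]
For $Q=Q_r(\zeta)$,
\begin{align}
\|v\|_{p,Q}^2&\le\frac{Cr^2}{\omega(Q)}\int_Q|Dv|^2d\omega,\qquad v\in H^1_0(Q),\label{eq:sob}\\
\inf_{k\in\RR}\|v-k\|_{2,Q}^2&\le\frac{Cr^2}{\omega(Q)}\int_Q|Dv|^2d\omega,\qquad v\in H^1(Q).\label{eq:poin}
\end{align}
\end{lem}

\begin{proof}
If $y_\zeta\ge2r$, the weights are comparable to constants on $Q$. Both inequalities are then classical, because $N>n/2$. Otherwise we rescale to $r=1$. Then $Q$ is the product of $(-1,1)^{n-1}$ with an interval whose endpoints obey $0\le y_1\le y_2-1\le2$.

Let $v\in\Lip_c(Q)$. Integration by parts in $y$ gives
\begin{equation}\label{eq:hardy}
\int|v|\,d\mu\le\Lambda\int|v_y|\,d\omega.
\end{equation}
Tile $(-1,1)^{n-1}\times(0,3)$ by dyadic cubes $W$ of side $\ell\le1$ on which $\ell\le y\le3\ell$. Let $\beta_W$ be a value of $\beta$ on $W$, and let $q:=(N+1)/N\le n/(n-1)$. The classical Sobolev inequality gives
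\[
\|v\|_{L^q(W,\omega)}\le C\ell^{(n+\beta_W)/q-n+1}\int_W\big(|Dv|+|v|/\ell\big)\,dz.
\]
The power of $\ell$ is $\beta_W+1-(n+\beta_W)/(N+1)\ge\beta_W$. Summing over $W$ and using \eqref{eq:hardy}, we get $\|v\|_{L^q(\omega)}\le C\int|Dv|\,d\omega$. Apply this to $|v|^p$. Since $pq=2p-2$, the Cauchy--Schwarz inequality yields $\|v\|_{L^{2p-2}(\omega)}\le C\|Dv\|_{L^2(\omega)}$. Now \eqref{eq:hardy}, applied to $|v|^p$, gives
\[
\int|v|^pd\mu\le C\|v\|_{L^{2p-2}(\omega)}^{p-1}\|Dv\|_{L^2(\omega)}\le C\|Dv\|_{L^2(\omega)}^p.
\]
This proves \eqref{eq:sob}.

For \eqref{eq:poin}, let $T:=Q\cap\{y>y_2-1/2\}$ and let $k$ be the Lebesgue mean of $v$ on $T$. Put $w:=\chi(y)(v-k)$, where the cutoff $\chi$ equals $1$ below $T$ and $0$ near $y_2$. For $y'>y_1$, integration by parts gives $\int_{y>y'}\beta w^2d\mu\le2\int_{y>y'}|ww_y|\,d\omega$. Hence $\int w^2d\mu\le C\int w_y^2\,d\omega$. The classical Poincar\'e inequality on $T$ completes the proof.
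\end{proof}

Since $1/s+1/p<1$, the right side of \eqref{eq:VI} is a bounded functional on $H^1_0$. Also, \eqref{eq:vol} and \eqref{eq:sob} give
\begin{equation}\label{eq:small}
\int v^2d\mu\le Cr\int|Dv|^2d\omega,\qquad v\in H^1_0(Q_r(\zeta)).
\end{equation}
We call $Q_r(\zeta)$ \emph{small} if $r\le r_0(n,\Lambda)$, where $r_0$ may be decreased finitely many times. By \eqref{eq:small}, both $\fa$ and $\fa_0$ are coercive on $H^1_0(Q)$ when $Q$ is small. Dirichlet and obstacle problems on open sets $U\subset Q$ are therefore solvable, by the theorems of Lax--Milgram and Stampacchia \cite[Chapter II]{KS}. Coercivity also gives the \emph{comparison principle}: for $v\in H^1(U)$,
\begin{equation}\label{eq:comp}
v^+\in H^1_0(U)\ \text{ and }\ \fa(v,v^+)\le0\quad\Longrightarrow\quad v\le0,
\end{equation}
and likewise for $\fa_0$. We check membership in $H^1_0$ with the next lemma, which is proved in Appendix \ref{sec:aux}.

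\begin{lem}[Admissible test functions]\label{lem:lattice}
\leavevmode
\begin{enumerate}
\item If $v\in H^1(U)$ is zero outside a compact subset of $U$, then $v\in H^1_0(U)$.
\item If $v\in H^1(U)$ and $0\le v\le w\in H^1_0(U)$, then $v\in H^1_0(U)$.
\item If $v\in H^1_0(Q)$, $0\le v\le w$, and $w$ vanishes on $F$, then $v\in H^1_0(\Omega\cap Q)$.
\end{enumerate}
\end{lem}

We call $h\in H^1(U)$ \emph{harmonic} if $\fa_0(h,v)=0$ for all $v\in H^1_0(U)$. The \emph{harmonic replacement} of $w\in H^1(U)$ is the harmonic function in $w+H^1_0(U)$. By \eqref{eq:comp}, it lies between $\inf w$ and $\sup w$.

\section{Supremum estimates near the degenerate boundary}\label{sec:sup}

Let $\cS(Q,f)$ be the set of non-negative $w\in H^1(Q)$ such that
\[
\fa_0(w,v)\le\int|f|v\,d\mu\qquad\text{for all }v\in H^1_0(Q)\text{ with }0\le v\le w.
\]
Let $u$ be a solution on $Q$. If $\ell\le g\le k$ on $\Gamma\cap Q$ and $\psi\le k$, then
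\begin{equation}\label{eq:trunc}
(u-k)^+,\ (\ell-u)^+\in\cS(Q,f-cu).
\end{equation}
Indeed, by Lemma \ref{lem:lattice}, $-v$ is admissible in \eqref{eq:VI} if $0\le v\le(u-k)^+$, and $v$ is admissible if $0\le v\le(\ell-u)^+$.

\begin{lem}[Local and global bounds]\label{lem:sup}
Let $Q=Q_r(\zeta)$ be small and $w\in\cS(Q,|f|+\Lambda w)$. Then
\[
\sup_{Q_{r/2}(\zeta)}w\le C\big(\|w\|_{2,Q}+r^\sigma\|f\|\big).
\]
If $w\in H^1_0(Q)$, then $\sup_Qw\le Cr^\sigma\|f\|$. If $f=0$ and $w$ is bounded, then $\|w\|_{2,Q}$ may be replaced by $\|w\|_{1,Q}$.
\end{lem}

\begin{proof}
\step{1}{Energy estimate}
Let $w_k:=(w-k)^+$ with $k\ge0$, and let $\eta\in\Lip_c(Q)$ with $0\le\eta\le1$. Testing with $\eta^2w_k$ gives
\[
\int|D(\eta w_k)|^2d\omega\le C\int|D\eta|^2w_k^2\,d\omega+C\int\eta^2w_k^2\,d\mu+C\int(k+|f|)\eta^2w_k\,d\mu.
\]
The middle term on the right is absorbed by \eqref{eq:small}. By \eqref{eq:vol},
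\[
r^2\mu(Q)^{1-1/s}/\omega(Q)\approx r^{2-n/s}(r+y_\zeta)^{-1-(\beta(x_\zeta)-1)/s}\le r^\sigma.
\]
Put $m:=\mu(\{\eta w_k>0\})/\mu(Q)$. Then \eqref{eq:sob} and H\"older's inequality give
\begin{equation}\label{eq:energy}
\|\eta w_k\|_{p,Q}\le Cr\|w_kD\eta\|_{2,Q}+C(k+r^\sigma\|f\|)\,m^{1-1/s-1/p}.
\end{equation}

\step{2}{Iteration}
Let $H>r^\sigma\|f\|$ and $k_j:=(1-2^{-j})H$. Let $Q^j$ be the cube about $\zeta$ of radius $(1+2^{-j})r/2$, and let $Y_j:=H^{-1}\|w_{k_j}1_{Q^j}\|_{2,Q}$. Use \eqref{eq:energy} with $k=k_{j+1}$ and a cutoff between $Q^{j+1}$ and $Q^j$. We have $m\le4^{j+1}Y_j^2$ and $\|\eta w_k\|_{2,Q}\le m^{1/(2N)}\|\eta w_k\|_{p,Q}$. Therefore
\[
Y_{j+1}\le C^{j+1}\big(Y_j^{1+1/N}+Y_j^{1+2\sigma/N}\big).
\]
So $Y_j\to0$ if $Y_0$ is small, which proves the first claim. If $w\in H^1_0(Q)$, we may take $\eta=1$ and $Q^j=Q$ throughout. Then \eqref{eq:energy} with $k=0$ also gives $\|w\|_{2,Q}\le Cr^\sigma\|f\|$, and the second claim follows.

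For the last claim, let $d(z):=1-|z-\zeta|_\infty/r$, $L:=n+\Lambda$ and $S:=\sup d^Lw$. The cube $Q_{rd(z)/2}(z)$ has $\mu$-measure at least $d(z)^L\mu(Q)/C$. The first claim, applied on these cubes, gives $S^2\le CS\|w\|_{1,Q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
Take $k=-\ell=\sup|g|+\sup\psi^+$ in \eqref{eq:trunc}. Each of the two truncations $w$ lies in $\cS(Q_1,|f|+\Lambda k+\Lambda w)$. Cover $Q_{7/8}$ by small cubes and apply Lemma \ref{lem:sup}.
\end{proof}

The same argument shows that a solution on any cube is locally bounded. From now on we may therefore treat $f-cu$ as an $L^s$ source.

\begin{lem}[Growth lemma]\label{lem:growth}
Let $Q=Q_{4r}(\zeta)$ be small. Let $0\le h\in H^1(Q)$ obey $\fa_0(h,v)\ge0$ for all $0\le v\in H^1_0(Q)$. If $\mu(\{h\ge k\}\cap Q_{2r}(\zeta))\ge\eps\mu(Q)$, then $h\ge k/C_\eps$ on $Q_r(\zeta)$.
\end{lem}

\begin{proof}
We may take $k=1$. For $\tau>0$ put $w:=\log^+(1/(h+\tau))$. If $v\in H^1_0(Q)$ and $0\le v\le w$, then $\fa_0(w,v)\le-\fa_0(h,v/(h+\tau))\le0$. So $w\in\cS(Q,0)$. Testing with $\eta^2/(h+\tau)$, where $\eta$ is a cutoff equal to $1$ on $Q_{2r}(\zeta)$, gives
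\[
\int\eta^2|Dw|^2d\omega\le C\int|D\eta|^2d\omega+C\mu(Q)\le Cr^{-2}\omega(Q).
\]
Since $w=0$ on $\{h\ge1\}$, \eqref{eq:poin} yields $\|w\|_{2,Q_{2r}(\zeta)}\le C_\eps$. By Lemma \ref{lem:sup}, $w\le C_\eps$ on $Q_r(\zeta)$. Now let $\tau\to0$.
\end{proof}

If $h$ is bounded and harmonic, the lemma applies to $h-\inf h$ or to $\sup h-h$ with $k=\frac12\osc h$. By iteration there is $\alpha_1=\alpha_1(n,\Lambda)\in(0,1)$ such that, for $h$ bounded and harmonic on a small cube $Q_R(z)$,
\begin{equation}\label{eq:osc}
\osc_{Q_r(z)}h\le C(r/R)^{\alpha_1}\osc_{Q_R(z)}h,\qquad 0<r\le R.
\end{equation}

\section{The Wiener criterion}\label{sec:wiener}

\subsection{Capacitary potentials}
Let $K$ be a compact subset of a small cube $Q$. Let $\cK$ be the closure in $H^1_0(Q)$ of $\{v\in\Lip_c(Q):v\ge1\text{ on }K\}$. The \emph{potential} of $K$ in $Q$ is the unique $u_K\in\cK$ with $\fa_0(u_K,v-u_K)\ge0$ for all $v\in\cK$.

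Testing with $u_K^+$ and $\min\{u_K,1\}$ shows that $0\le u_K\le1$. Moreover, $\fa_0(u_K,v)\ge0$ for $0\le v\in H^1_0(Q)$, and $u_K$ is harmonic on $Q\setminus K$. Every $v\in\cK$ with $v\le1$ is a limit of functions in $\Lip_c(Q)$ that equal $1$ on $K$. For such $v$ we therefore have
\begin{equation}\label{eq:mass}
v-u_K\in H^1_0(Q\setminus K),\qquad \fa_0(u_K,v)=m:=\fa_0(u_K,u_K).
\end{equation}
Coercivity and boundedness of $\fa_0$ then give $m\approx\capa(K,Q)$. Finally,
\begin{equation}\label{eq:subadd}
u_K\le h:=\sum u_{K_j}\qquad\text{if }K=K_1\cup\dots\cup K_J.
\end{equation}
Indeed, $\min\{u_K,h\}\in\cK$, so $\fa_0(u_K-h,(u_K-h)^+)\le0$.

\begin{lem}[Size of the potential]\label{lem:pot}
Let $Q=Q_{4r}(\zeta)$ be small, $K\subset\bar Q_r(\zeta)$, and $\delta_K:=r^2\capa(K,Q)/\omega(Q_r(\zeta))$. Then $\|u_K\|_{1,Q}\le C\delta_K$, and $u_K\ge\delta_K/C$ on $Q_r(\zeta)$.
\end{lem}

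\begin{proof}
Write $u=u_K$. We may assume that $m>0$. For $E\subset Q$ put
\[
I(E):=\int_Ey^{-1/2}|Du|\,d\omega,\qquad m':=m+\Lambda I(Q),\qquad k_j:=\frac{2^jr^2m'}{\omega(Q)}\quad(j\in\mathbb Z).
\]
By \eqref{eq:mass}, $\fa_0(u,\min\{u,k\})\le km$ for all $k>0$. Hence $\int_{u<k}|Du|^2d\omega\le\Lambda km'$. Applying \eqref{eq:sob} to $\min\{u,k_j\}$, we find
\begin{equation}\label{eq:weak}
\pi_j(E):=\frac{\mu(E\cap\{u>k_j\})}{\mu(Q)}\le\min\{1,C2^{-jp/2}\}.
\end{equation}
The Cauchy--Schwarz inequality on the sets $\{k_j<u<k_{j+1}\}$, together with \eqref{eq:vol}, gives
\begin{equation}\label{eq:I}
I(E)\le\frac{Cm'r}{\sqrt{r+y_\zeta}}\sum_{j\in\mathbb Z}\big(2^j\pi_j(E)\big)^{1/2}.
\end{equation}
Since $p>2$, the terms of this sum decay geometrically as $|j|\to\infty$. So $I(Q)\le C\sqrt r\,m'$, and for small cubes $\Lambda I(Q)\le m/2$. Thus $k_0\approx\delta_K$, and \eqref{eq:weak} gives $\|u\|_{1,Q}\le C\delta_K$.

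Now take for $v$ in \eqref{eq:mass} a cutoff that equals $1$ on $\bar Q_r(\zeta)$ and is supported in $E:=Q_{2r}(\zeta)$. This gives
\[
m\le Cr^{-1}\sqrt{r+y_\zeta}\;I(E)+m/2.
\]
So the sum in \eqref{eq:I} is at least $1/C$. Its tails are uniformly small, and hence $\pi_j(E)\ge1/C$ for some $|j|\le C$. Lemma \ref{lem:growth} completes the proof.
\end{proof}

\subsection{The modulus of continuity at a boundary point}
For $\zeta\in\Gamma$, $Q_R(\zeta)$ small and $r\le R$, define
\[
\Theta_\zeta(r,R):=\sup\Big\{\sup_{Q_r(\zeta)}w:\ w\in\cS(Q_R(\zeta),0),\ w\le1,\ w\text{ vanishes on }F\Big\}.
\]
Then $\Theta_\zeta\le1$, and $\Theta_\zeta(r,R)\le\Theta_\zeta(r,r')\Theta_\zeta(r',R)$ for $r\le r'\le R$. We claim that
\begin{equation}\label{eq:decay}
\Theta_\zeta(r,4r)\le1-\delta(\zeta,r)/C.
\end{equation}
Let $Q=Q_{4r}(\zeta)$ and $K=F\cap\bar Q_r(\zeta)$, and let $w$ be as in the definition. The function $v:=(w+u_K-1)^+$ is bounded by both $u_K$ and $w$. So $v\in H^1_0(\Omega\cap Q)$ and $\fa_0(w+u_K-1,v)\le0$. Hence $w\le1-u_K$, and Lemma \ref{lem:pot} gives \eqref{eq:decay}.

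\begin{lem}[Boundary estimate]\label{lem:bdry}
Let $u$ be a bounded solution on a small cube $Q_R(\zeta)$, with $\zeta\in\Gamma$. Put $r_j:=4^{-j}R$, $Q^j:=Q_{r_j}(\zeta)$, and
\[
k_j:=\max\Big\{\sup_{\Gamma\cap Q^j}g,\ \sup_{\Omega\cap Q^j}\psi\Big\},\qquad e_j:=k_j-k_{j+1}+Cr_j^\sigma\|f-cu\|.
\]
Then, on $\Omega\cap Q^J$,
\[
u\le k_J+e_J+\Theta_\zeta(r_J,R)\sup(u-k_0)^++\sum_{j<J}\Theta_\zeta(r_J,r_{j+1})\,e_j.
\]
The same estimate holds for $-u$, with $k_j:=\sup_{\Gamma\cap Q^j}(-g)$.
\end{lem}

\begin{proof}
Let $h_j\ge0$ be the harmonic replacement of $w_j:=(u-k_j)^+$ in $\Omega\cap Q^j$. By \eqref{eq:trunc}, the function $(w_j-h_j)^+$ lies in $\cS(Q^j,f-cu)\cap H^1_0(Q^j)$. Lemma \ref{lem:sup} gives $w_j\le h_j+Cr_j^\sigma\|f-cu\|$. Hence $w_{j+1}\le h_j+e_j$, and \eqref{eq:comp} gives $h_{j+1}\le h_j+e_j$ on $\Omega\cap Q^{j+1}$.

The function $(h_{j+1}-h_j)^+$ lies in $\cS(Q^{j+1},0)$ and vanishes on $F$. So it is at most $\Theta_\zeta(r_J,r_{j+1})e_j$ on $Q^J$. Likewise $h_0\le\Theta_\zeta(r_J,R)\sup w_0$ on $Q^J$. Add these bounds and use $u\le k_J+h_J+e_J$. The proof for $-u$ is the same.
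\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
Keep the notation of Lemma \ref{lem:bdry}, and put $\delta_j:=\delta(\zeta,r_j)$. A cutoff and \eqref{eq:sob} show that $\delta(\zeta,r')\le C\delta(\zeta,r)\le C$ for $r/4\le r'\le r$. So the Wiener integral diverges exactly when $\sum\delta_j=\infty$.

\step{1}{Sufficiency}
If the series diverges, \eqref{eq:decay} shows that $\Theta_\zeta(r_J,r_j)\to0$ as $J\to\infty$, for each $j$. Also $\sum e_j<\infty$ and $k_J\to g(\zeta)$. By Lemma \ref{lem:bdry} and dominated convergence, the upper limit of $u$ at $\zeta$ is at most $g(\zeta)$. The same argument applies to $-u$.

\step{2}{Potentials of small sets}
Let $j\ge1$ and let $K\subset F\cap\bar Q^j$ be compact. For $0\le i<j$, let $u^i$ be the potential of $K$ in $Q^i$. Since $y_\zeta=0$ and $n-2+\beta\ge1/\Lambda$, Lemma \ref{lem:pot} and \eqref{eq:vol} give
\[
\|u^i\|_{1,Q^i}\le C\eps_i,\qquad \eps_i:=4^{-(j-i)/\Lambda}\delta_j.
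\]
If $i\le j-2$, then $K\subset\bar Q^{i+2}$. So Lemma \ref{lem:sup} gives $u^i\le C\eps_i$ on $Q^{i+1}\setminus Q_{r_{i+1}/2}(\zeta)$. By \eqref{eq:mass} and comparison on $Q^{i+1}\setminus K$, we get $u^i\le u^{i+1}+C\eps_i$ on $Q^{i+1}$.

Summing over $i$ gives $u^0\le u^{j-1}+C\delta_j$ on $Q^{j-1}$. Thus $\|u^0\|_{1,Q^{j+1}}\le C\delta_j$. If $K$ does not meet $Q^{j+1}$, Lemma \ref{lem:sup} also gives $u^0\le C\delta_j$ on $Q^{j+2}$.

\step{3}{Necessity}
Suppose that the series converges, and let $v$ be the potential of $F\cap\bar Q^1$ in $Q^0$. Split this set into $F\cap\bar Q^J$ and the sets $F\cap\bar Q^j\setminus Q^{j+1}$ with $1\le j<J$. By \eqref{eq:subadd} and Step 2,
\[
\|v\|_{1,Q^{J+1}}\le C\sum_{j\ge1}\delta_j\le\tfrac12\qquad\text{for all }J,
\]
once $R$ is replaced by $4^{-i}R$ with $i$ large. The function $h:=1-v$ is harmonic on $\Omega\cap Q^1$ and vanishes on $F$ in $Q^1$. Its supremum over each $\Omega\cap Q^J$ is at least $1/2$.

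Let $w\in H^1_0(\Omega\cap Q^1)$ solve the variational equation with source $ch$. Lemma \ref{lem:sup}, with $s=\infty$, gives $|w|\le CR\le1/4$. Then $h-w$ is a solution on $Q^1$ with $f=0$ and $g=0$, and it does not tend to zero at $\zeta$.
\end{proof}

\section{H\"older continuity for solutions to the variational equation and inequality}\label{sec:holder}

\begin{prop}[From homogeneous decay to H\"older continuity]\label{prop:reduce}
Suppose that, for $r\le R\le R_0$,
\begin{equation}\label{eq:power}
\Theta_\zeta(r,R)\le C(r/R)^\lambda\qquad\text{for all }\zeta\in\Gamma\cap Q_{3/4},
\end{equation}
and that \eqref{eq:osc} holds with some exponent $\alpha_1<1$. Let $0<\gamma<\alpha_1$, with $\gamma\le\sigma$ and $\gamma\ne\lambda$. Put $\alpha:=\min\{\gamma,\lambda\}$ and
\[
H:=\|u\|_{L^2(\mu)}+\|f\|+\|g\|_{C^\gamma}+\|\psi\|_{C^\gamma}.
\]
Then every solution on $Q_1$ with $H<\infty$ obeys $\|u\|_{C^\alpha(\bar\Omega\cap Q_{1/2})}\le CH$ and equals $g$ on $\Gamma\cap Q_{1/2}$.
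\end{prop}

\begin{proof}
We may take $R_0\le\min\{r_0,1/8\}$. By Theorem \ref{thm:sup}, $|u|\le CH$ on $\Omega\cap Q_{7/8}$. In Lemma \ref{lem:bdry} we have $|k_j-g(\zeta)|+e_j\le CHr_j^\gamma$. Since $\gamma\ne\lambda$, summing the geometric series gives
\begin{equation}\label{eq:bdryholder}
\sup_{\Omega\cap Q_r(\zeta)}|u-g(\zeta)|\le CHr^\alpha,\qquad \zeta\in\Gamma\cap Q_{3/4},\quad r\le R_0.
\end{equation}

Fix $z\in\Omega\cap Q_{1/2}$. Let $d$ be the smaller of $R_0/2$ and the distance from $z$ to $F$ in the maximum norm. It suffices to prove that
\begin{equation}\label{eq:goal}
\osc_{\Omega\cap Q_r(z)}u\le CHr^\alpha,\qquad r\le R_0/2.
\end{equation}
For $r\ge d$ this follows from \eqref{eq:bdryholder} at a nearest point of $\Gamma$, or from boundedness when $d=R_0/2$.

For $R\le d$, let $h$ be the harmonic replacement of $u$ in $Q=Q_R(z)$, and let $o:=\osc_Q\psi$. Since $h\ge\inf_Qu\ge\inf_Q\psi$, we have $h+o\ge\psi$. So $(h-u)^+$ and $(u-h-o)^+$ both lie in $\cS(Q,f-cu)\cap H^1_0(Q)$. Lemma \ref{lem:sup} gives $|u-h|\le CHR^\gamma$. By \eqref{eq:osc},
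\[
\osc_{Q_r(z)}u\le C(r/R)^{\alpha_1}\osc_{Q_R(z)}u+CHR^\alpha,\qquad r\le R\le d.
\]
Fix $\tau\in(0,1)$ with $C\tau^{\alpha_1}\le\tau^\alpha/2$, and iterate with $R=\tau^jd$. This proves \eqref{eq:goal} for $r<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
By \eqref{eq:decay}, the bound $\delta\ge\delta_0$ gives \eqref{eq:power} with $\lambda=\lambda(n,\Lambda,\delta_0)>0$. Take $\alpha_0:=\frac12\min\{\lambda,\alpha_1\}$ and apply Proposition \ref{prop:reduce} with $\gamma=\alpha$.

For the converse, let $\zeta\in\Gamma\cap Q_{1/4}$, and let $Q=Q_{4r}(\zeta)\subset Q_{1/2}$ be small. Put
\[
g=\psi:=\min\{1,|z-\zeta|_\infty/r\}.
\]
Let $u\in\psi+H^1_0(\Omega\cap Q)$ solve the obstacle problem for $\fa_0$ with zero source, and extend it by $\psi$ to $Q_1$. Testing with $-(u-1)^+$ gives $u\le1$, so $u=1$ outside $Q_r(\zeta)$. Splitting test functions with a cutoff, we see that $u$ is a solution on $Q_1$ with the bounded source $f=cu$. Since $\|\psi\|_{C^\alpha}\le Cr^{-\alpha}$, \eqref{eq:holder} gives $u\le1/2$ on $Q_{\tau r}(\zeta)$, with $\tau\in(0,1/2)$ independent of $\zeta$ and $r$.

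Let $u_K$ be the potential of $K=F\cap\bar Q_r(\zeta)$ in $Q$. The function $v:=(1-u-u_K)^+$ is bounded by $1-\psi\in H^1_0(Q_r(\zeta))$. It is also bounded by $1-u_K$, which vanishes on $F$ in $Q_r(\zeta)$. Hence $v\in H^1_0(\Omega\cap Q_r(\zeta))$ and $\fa_0(v,v)=-\fa_0(u,v)\le0$. So $u_K\ge1-u\ge1/2$ on $Q_{\tau r}(\zeta)$. The bound $\|u_K\|_{1,Q}\le C\delta(\zeta,r)$ of Lemma \ref{lem:pot} finishes the proof.
\end{proof}

\begin{rmk}[Obstacles that are subsolutions]\label{rmk:LS}
The obstacles in \cite[Theorem 1.20]{FP} are not assumed continuous. Instead, $\psi\in H^1$ and $\fa(\psi,v)\le\int f_1v\,d\mu$ for all $0\le v\in\Lip_c(\Omega\cap Q_1)$, where $f\le f_1\in L^s(\mu)$. The Lewy--Stampacchia argument reduces this case to an equation.

Put $\chi:=\min\{1,(u-\psi)/\eps\}$. Small multiples of $\pm\chi v$ are admissible in \eqref{eq:VI}, so $\fa(u,\chi v)=\int f\chi v\,d\mu$. Also $\fa(u-\psi,(1-\chi)v)\le o(1)$ as $\eps\to0$. Hence $\int fv\,d\mu\le\fa(u,v)\le\int f_1v\,d\mu$. Thus $u$ solves the variational equation with a source between $f$ and $f_1$, and our theorems apply.
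\end{rmk}

\section{Regularity in the interior of the degenerate boundary}\label{sec:flat}

From now on we assume Hypothesis \ref{hyp:A}, and constants may depend on the bounds in \eqref{eq:coeff}. In this section $\Omega=\bar\HH$. Put
\[
[A]:=\Lip(a)+\Lip(b(\cdot,0))+\sup y^{-1/2}|b-b(\cdot,0)|+\sup|c|.
\]
For $\zeta\in\partial\HH$, the dilation $z\mapsto\zeta+Rz$ preserves the form of $A$ and multiplies $c$ and $f$ by $R$. The dilated operator has $[A]\le C\sqrt R$. The weights change by a constant times the Lipschitz factor $R^{\beta(x)}$, which can be absorbed into the test function. So variational solutions are preserved.

\begin{lem}[Approximation]\label{lem:approx}
For each $\eps>0$ there is $\eps'>0$ with the following property. Let $u$ solve the variational equation on $Q_1$, with $|u|\le1$, $|f|\le\eps'$ and $[A]\le\eps'$. Then there is a function $v$ such that, on $Q_{1/4}$,
\[
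|u-v|\le\eps,\qquad \|v\|_{C^l}\le C_l\ \text{ for all }l,\qquad A'v=0.
\]
Here $A'$ has the form \eqref{eq:A}, with $c=0$ and constant coefficients within $\eps$ of $a(0)$ and $b(0)$. The constants $C_l$ do not depend on $\eps$.
\end{lem}

\begin{proof}
Consider solutions $u_k$ with $\eps'_k\to0$. Along a subsequence the coefficients converge uniformly to constants, and $y^{1/2}|B_k|\to0$ uniformly. By Theorem \ref{thm:holder} and the energy estimate, we may assume that on $Q_{1/2}$ we have $u_k\to v$ uniformly and $y^{\beta_k/2}Du_k\to y^{\beta/2}Dv$ weakly in $L^2$. Thus $v$ is a variational solution of $A'v=0$ with $|v|\le1$. It remains to bound its derivatives.

Difference quotients in $x$, the energy estimate and \eqref{eq:sob} show that all $x$-derivatives of $v$ are again local solutions. By Theorem \ref{thm:holder} they are continuous, with uniform local bounds. Summing over $i,j<n$, put $q:=a^{nn}v_y+2a^{in}v_{x_i}$. The equation reads
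\[
yq_y+\beta q=G:=-ya^{ij}v_{x_ix_j}+(2\beta a^{in}-b^i)v_{x_i}.
\]
So $y^\beta q$ has a locally uniform limit as $y\to0$. This is also the limit of the flux $y^\beta MDv\cdot e_n$, which is zero by the variational equation. Hence
\[
q(x,y)=\int_0^1\tau^{\beta-1}G(x,\tau y)\,d\tau.
\]
As $G$ contains only $x$-derivatives of $v$, induction on the number of $y$-derivatives bounds all derivatives of $v$.
\end{proof}

\begin{prop}[Regularity along $\Gamma_0$]\label{prop:flat}
\leavevmode
\begin{enumerate}
\item Estimate \eqref{eq:osc} holds for every $\alpha_1<1$.
\item Let $a,b,c,f$ be smooth, and let $u$ be a bounded solution to the variational equation on $Q_R(\zeta)$, with $\zeta\in\partial\HH$. Then, for all $l\ge1$,
\[
R^l\sup_{Q_{R/2}(\zeta)}|D^lu|\le C_l\Big(\sup|u|+\sum_{j\le l}R^{j+1}\sup|D^jf|\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) First let $z\in\partial\HH$. For sufficiently small $R$, Lemma \ref{lem:approx}, applied to a dilation of $A-c$, gives
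\[
\osc_{Q_{\tau R}(z)}h\le(C\tau+\eps)\osc_{Q_R(z)}h.
\]
Choose $\tau$ and $\eps$ with $C\tau+\eps\le\tau^{\alpha_1}$, and iterate. For $z=(x,y)$ with $y>0$, the classical gradient estimate applies at radii below $y/2$. For $y\le r\le R/4$ we use $Q_r(z)\subset Q_{2r}(x,0)\subset Q_{R/2}(x,0)\subset Q_R(z)$. Combining the two ranges proves (1).

(2) For a polynomial $P$ of degree at most $l$, let $JP$ be the Taylor polynomial of $AP$ at $0$ of degree $l-1$. Order monomials by total degree, and then by the power of $y$. For a multi-index $I$ and $j\ge1$,
\[
J(x^Iy^j)=-j\big((j-1)a^{nn}(0)+b^n(0)\big)x^Iy^{j-1}+\text{later monomials}.
\]
So $J$ has a uniformly bounded right inverse.

Fix a point of $\partial\HH\cap Q_{R/2}(\zeta)$ and dilate about it by a small fixed multiple of $R$. Subtract a polynomial from $u$ and normalize. We may then assume that $|u|\le1$ and $|f|\le\eps'|z|_\infty^l$ on $Q_1$. We may also assume that $[A]$ and the $C^l$ norms of $a-a(0)$, $b-b(0)$ and $c$ are at most $\eps''$, which is as small as we please.

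Let $v$ be given by Lemma \ref{lem:approx}, and let $T$ be its Taylor polynomial of degree $l$ at $0$. Since $A'$ lowers homogeneous degrees by one, $A'T=0$. So $JT=O(\eps+\eps'')$, and there is $T'=T+O(\eps+\eps'')$ with $JT'=0$. It obeys $|AT'|\le C\eps''|z|^l$, because $AT'$ would have degree at most $l-1$ for constant $a,b$ and $c=0$.

Put $\alpha:=l+1/2$, and choose $\tau$, $\eps$, $\eps'$, $\eps''$ small, in this order. Then
\[
\sup_{Q_\tau}|u-T'|\le C(\tau^{l+1}+\eps+\eps'')\le\tau^\alpha,\qquad \tau^{l+1-\alpha}(\eps'+C\eps'')\le\eps'.
\]
So $\tau^{-\alpha}(u-T')(\tau z)$ satisfies the same assumptions as $u$. Iteration yields a polynomial $P$ of degree at most $l$, with bounded coefficients, such that $JP=0$ and $|u-P|\le C|z|^\alpha$. The smooth function $A(u-P)$ vanishes to order $l$ at $0$. Interior Schauder estimates on $Q_{y/2}(0,y)$ therefore give $|D^lu(0,y)|\le C$ for $y<1/2$. This proves (2) near $\partial\HH$. Elsewhere it is classical.
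\end{proof}

\section{Optimal regularity at the corner points}\label{sec:corner}

We now also assume Hypothesis \ref{hyp:corner}. For $\zeta\in\Sigma$ we use the coordinates $\xi:=(t,x'-x'_\zeta,y)$, and we put $\rho:=(t^2+y^2)^{1/2}$. Thus $\rho\le|\xi|\approx|z-\zeta|$. In these coordinates $A$ still has the form \eqref{eq:A}. Let $A_\zeta$ be obtained from it by dropping $c$ and freezing the other coefficients at $\zeta$. Then
\begin{equation}\label{eq:freeze}
|(A-c)V-A_\zeta V|\le C|z-\zeta|^{1/2}\big(|D_\xi V|+y|D_\xi^2V|\big).
\end{equation}

\subsection{Homogeneous solutions in a wedge}
Define $X$ by
\[
X\sin\theta-y\cos\theta=t\sqrt{a^{nn}/(a\nu\cdot\nu)},
\]
with coefficients evaluated at $\zeta$. By \eqref{eq:theta}, on functions of $(t,y)$ we have $A_\zeta=-a^{nn}L$, where
\begin{equation}\label{eq:model}
L:=y(\partial_X^2+\partial_y^2)+\kappa\partial_X+\beta\partial_y.
\end{equation}
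Put $w:=X+iy$ and $\varphi:=\arg w$. The quadrant $\{t,y\ge0\}$ becomes the sector $0\le\varphi\le\theta$. We have $L(|w|^\lambda\phi(\varphi))=|w|^{\lambda-1}\cL_\lambda\phi$, where
\[
\cL_\lambda\phi:=\sin\varphi\,(\phi''+\lambda^2\phi)+(\beta\cos\varphi-\kappa\sin\varphi)\phi'+\lambda(\beta\sin\varphi+\kappa\cos\varphi)\phi.
\]
The indicial roots at $\varphi=0$ are $0$ and $1-\beta<1$. So $\cL_\lambda\phi=0$ has exactly one analytic solution on $[0,\pi)$ with $\phi(0)=1$. This solution is real and depends analytically on $\lambda,\beta,\kappa$.

It is the function \eqref{eq:phi}. Indeed, with $q:=(\beta-i\kappa)/2$,
\[
L=-2i\big((w-\bar w)\partial_w\partial_{\bar w}-q\,\partial_w+\bar q\,\partial_{\bar w}\big).
\]
Hence $L$ annihilates $w^\lambda G(\tau)$, where $\tau=1-\bar w/w$, exactly when
\[
\tau(1-\tau)G''+\big(\beta-(q-\lambda+1)\tau\big)G'+\lambda qG=0,
\]
which is the hypergeometric equation. We write
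\[
U^\zeta_\lambda:=|w|^\lambda\phi_\lambda(\varphi),\qquad\text{so that}\qquad A_\zeta U^\zeta_\lambda=0.
\]
If $\lambda$ is a positive integer, the hypergeometric series terminates and $U_\lambda^\zeta$ is a polynomial. Let $\cH_j$ denote the homogeneous polynomials of degree $j$ in $\xi$.

\begin{lem}[The corner exponent]\label{lem:exponent}
\leavevmode
\begin{enumerate}
\item The number $\lambda_*\in(0,\infty)$ exists, and $\phi_\lambda>0$ on $[0,\theta)$ for $0<\lambda\le\lambda_*$.
\item The alternative \eqref{eq:sign} holds.
\item For integers $j\ge1$, the map $A_\zeta:t\cH_{j-1}\to\cH_{j-1}$ is bijective if $j<\lambda_*$, and is not surjective if $j=\lambda_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\phi_0=1$. By Sturm comparison, $\phi_\lambda$ changes sign on $(\theta/2,\theta)$ for large $\lambda$. So there is a first $\lambda>0$ with $\min_{[0,\theta]}\phi_\lambda=0$. For this $\lambda$, a zero in $(0,\theta)$ would be a double zero, which is impossible. Hence the only zero is at $\theta$, and $\lambda=\lambda_*$.

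(2) Put $m:=\kappa\sin\theta-\beta\cos\theta$, which has the sign of $b\cdot\nu$. Since $U_1^\zeta=X-\kappa y/\beta$, we have $\phi_1(\theta)=-m/\beta$. So $m>0$ implies $\lambda_*<1$.

Suppose that $m\le0$ and $\lambda:=\lambda_*<1$. For $\tilde t:=|w|\sin(\theta-\varphi)$ we have
\[
L\tilde t^{\,\lambda}=\lambda\tilde t^{\,\lambda-2}\big((\lambda-1)y+m\tilde t\,\big)<0
\]
in the open sector. So $\chi:=\sin^\lambda(\theta-\varphi)$ obeys $\cL_\lambda\chi<0$. Therefore $e^{-\kappa\varphi}\sin^\beta\!\varphi\,(\phi_\lambda\chi'-\chi\phi_\lambda')$ is strictly decreasing on $(0,\theta)$. It tends to zero at both ends, which is a contradiction. Thus $m\le0$ implies $\lambda_*\ge1$, with equality exactly when $\phi_1(\theta)=0$, that is, when $m=0$.

(3) Let $j<\lambda_*$, and suppose that $0\ne P\in t\cH_{j-1}$ and $A_\zeta P=0$. Expand $P$ in powers of $x'-x'_\zeta$, and let $P_0(t,y)\ne0$ be the coefficient of a power of highest degree. Then $A_\zeta P_0=0$, and $P_0$ is homogeneous of some degree $d\in[1,j]$. So $P_0$ is a multiple of $U^\zeta_d$. It vanishes on $\{t=0\}$, so $\phi_d(\theta)=0$, contrary to $d<\lambda_*$. The map is thus injective, and hence bijective. If $j=\lambda_*$, its kernel contains $U_j^\zeta$, so it is not surjective.
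\end{proof}

\subsection{A barrier with the exact exponent}
The zeros of $\lambda\mapsto\phi_\lambda(\theta)$ are isolated. So $\lambda_1$ in the next lemma can be chosen arbitrarily close to $\lambda$.

\begin{lem}[Barrier]\label{lem:barrier}
Let $z_0\in\Sigma\cap Q_1$ and $0<\lambda\le\lambda_*(z_0)$. Let $\lambda_1\in(\lambda,\lambda+\frac12)$ be such that $\phi_{\lambda_1}(\theta)\ne0$ at $z_0$. There are $R_0,C>0$ with the following property. Suppose that $\zeta\in\Sigma\cap Q_{R_0}(z_0)$, $\lambda\le\lambda_*(\zeta)$ and $R\le R_0$. Then there is $W\in(C^2\cap H^1)(\Omega\cap Q_R(\zeta))$ such that
\begin{gather}
C^{-1}(|\xi|/R)^{\lambda_1-\lambda}|\xi|^\lambda\le W\le C|\xi|^\lambda,\label{eq:W1}\\
\min\{AW,(A-c)W\}\ge C^{-1}(|\xi|/R)^{\lambda_1-\lambda}\big(\rho^{\lambda-1}+|\xi|^{\lambda-1}\big).\label{eq:W2}
\end{gather}
\end{lem}

\begin{proof}
\step{1}{Strict supersolutions in two variables}
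We use the parameters $\beta,\kappa,\theta$ of $z_0$. Let $\tau>0$ with $\phi_\tau(\theta)\ne0$. For large $K$ we have $(K-\kappa)\sin\varphi+\beta\cos\varphi\ge\beta/2$ on $[0,\theta]$, and hence $\cL_\tau e^{K\varphi}>0$ there. The function
\[
V_\tau:=|w|^\tau\Big(\frac{e^{K\theta}}{\phi_\tau(\theta)}\phi_\tau(\varphi)-e^{K\varphi}\Big)
\]
of $(t,y)$ therefore vanishes on $\{t=0\}$ and obeys $A_{z_0}V_\tau\ge\rho^{\tau-1}/C$.

\step{2}{A strict supersolution in all variables}
Fix $0<\tau<\min\{\lambda,1\}$, and put
\[
Z:=|\xi|^{\lambda_1}+|\xi|^{\lambda_1-\tau}V_\tau+K'V_{\lambda_1},\qquad E:=|\xi|^{\lambda_1-\tau}\rho^{\tau-1}.
\]
On $|\xi|=1$ we have $A_{z_0}Z\ge\rho^{\tau-1}/C-C+K'\rho^{\lambda_1-1}/C$. The first term dominates the second for small $\rho$. The third does so elsewhere if $K'$ is large. By homogeneity,
\[
A_{z_0}Z\ge E/C,\qquad |D_\xi Z|+y|D_\xi^2Z|\le CE.
\]
The coordinates $\xi$ for $\zeta$ and for $z_0$ differ by a translation in $x'$. So \eqref{eq:freeze} at $z_0$ gives $(A-c)Z\ge E/C$ on $\Omega\cap Q_R(\zeta)$ when $R_0$ is small.

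\step{3}{The barrier}
Put $W:=U^\zeta_\lambda+\eps R^{\lambda-\lambda_1}Z$. Its gradient is $O(\rho^{\tau-1})$, so $W\in H^1$. The upper bound in \eqref{eq:W1} is clear.

Since $U_\lambda^\zeta\ge0$, the lower bound holds wherever $Z\ge|\xi|^{\lambda_1}/2$. The set $\{|\xi|=1,\ Z\le1/2\}$ is a compact subset of $\{t>0\}$. On it $U_\lambda^\zeta\ge1/C$ for $\zeta$ near $z_0$, by Lemma \ref{lem:exponent} and continuity. So $W\ge|\xi|^\lambda/C$ on the cone over this set, once $\eps$ is fixed small enough. This proves \eqref{eq:W1}.

Finally, $E\ge|\xi|^{\lambda_1-\lambda}\max\{\rho^{\lambda-1},|\xi|^{\lambda-1}\}$. By \eqref{eq:freeze} at $\zeta$,
\[
|(A-c)U^\zeta_\lambda|+|cW|\le C|\xi|^{1/2}\rho^{\lambda-1}+C|\xi|^\lambda\le CR^{1/2}R^{\lambda-\lambda_1}E.
\]
For small $R_0$ this is at most half of the lower bound $\eps R^{\lambda-\lambda_1}E/C$ from Step 2. This proves \eqref{eq:W2}.
\end{proof}

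Functions in $\Lip_c(\Omega\cap Q_R(\zeta))$ are supported where $W$ is $C^2$. So \eqref{eq:W2} holds in the variational sense, and $W$ may be used in \eqref{eq:comp}.

\subsection{Proofs of the optimal regularity theorems}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Since $\gamma<1$, we may assume that $\lambda\le1$. By Propositions \ref{prop:reduce} and \ref{prop:flat}, it suffices to prove \eqref{eq:power}.

First let $\zeta\in\Sigma\cap\bar Q_{7/8}$. By compactness, finitely many points $z_0$ in Lemma \ref{lem:barrier} serve for all such $\zeta$. Let $v\le1$ be a competitor in the definition of $\Theta_\zeta(r,R)$. By \eqref{eq:W1}, $CR^{-\lambda}W\ge1$ outside $Q_{R/2}(\zeta)$. So $(v-CR^{-\lambda}W)^+$ lies in $H^1_0(\Omega\cap Q_R(\zeta))$ and is at most $v$. Comparison for $\fa_0$ gives $v\le CR^{-\lambda}W$. Hence $\Theta_\zeta(r,R)\le C(r/R)^\lambda$.

Next let $\zeta\in\Gamma\cap Q_{3/4}$ with $y_\zeta>0$. If $R\le y_\zeta/2$, the function
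\[
K_2\big(1-e^{-K_1t/R}\big)+4|z-\zeta|^2/R^2
\]
is a supersolution for $A-c$ on $\Omega\cap Q_R(\zeta)$, when first $K_1$ and then $K_2$ are chosen large. The same comparison gives $\Theta_\zeta(r,R)\le Cr/R$.

For larger radii, let $\zeta'\in\Sigma$ have the same $x'$-coordinate as $\zeta$, so that $|\zeta-\zeta'|\le C_1y_\zeta$. If $C_1y_\zeta\le r\le R/4$, then $\Theta_\zeta(r,R)\le\Theta_{\zeta'}(2r,R/2)\le C(r/R)^\lambda$. Since $\Theta_\zeta$ is submultiplicative and at most one, the two ranges combine to give \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\step{1}{Expansion at a corner point}
Assume (1), and put $l:=\lfloor\alpha\rfloor$. By the local estimates already proved, $u$ is continuous and equals $g$ on $\Gamma$. Subtracting $g$ and using Lemma \ref{lem:lattice}, we may assume that $g=0$ and that $u$ vanishes on $F$. Away from $\Sigma$, $u$ is smooth by Proposition \ref{prop:flat} and the classical theory.

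Fix $z_0\in\Sigma\cap Q$, and let $\zeta\in\Sigma$ be close to $z_0$. For $P=P_1+\dots+P_l$ with $P_j\in t\cH_{j-1}$, the part of degree $j-1$ in the Taylor expansion of $AP$ is $A_\zeta P_j$ plus terms involving only $P_1,\dots,P_{j-1}$. By Lemma \ref{lem:exponent}(3) we can choose $P_1,\dots,P_l$ in turn so that $AP=f+O(|\xi|^l)$. Their coefficients are bounded uniformly in $\zeta$.

Then $v:=u-P$ is locally bounded, vanishes on $F$, and obeys $|Av|\le C|\xi|^l$. Apply Lemma \ref{lem:barrier} with $\lambda=\alpha$, $\lambda_1<l+1$ and a fixed small $R$. For large $C$ we have $|Av|\le CAW$ on $\Omega\cap Q_R(\zeta)$, and $|v|\le CW$ outside $Q_{R/2}(\zeta)$. Comparison gives
\begin{equation}\label{eq:expansion}
|v|\le CW\le C|\xi|^\alpha.
\end{equation}

\step{2}{Derivative estimates}
Given $z\in\Omega$ near $z_0$, take $\zeta$ with the same $x'$-coordinate. Then $|\xi|=\rho$ at $z$. Within distance $C\rho$ of $z$ we have $|v|\le C\rho^\alpha$ by \eqref{eq:expansion}. There we also have $\rho^{j+1}|D^jAv|\le C_j\rho^{l+1}$ for all $j$.

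If $y/t$ is small at $z$, apply Proposition \ref{prop:flat}(2) on a cube in $\Omega$ centered at $(x,0)$, with radius comparable to $\rho$. Otherwise $y\approx\rho$, and we apply the classical interior and boundary Schauder estimates on $\Omega\cap Q_{y/2}(z)$. In both cases $|D^jv(z)|\le C\rho^{\alpha-j}$ for $j\le l+1$. Since $D_\xi^{l+1}P=0$, we obtain
\[
|D_\xi^{l+1}u|\le C\rho^{\alpha-l-1}\le Ct^{\alpha-l-1}.
\]
Given two points at distance $h$, move both by $h$ in the direction of increasing $t$ and join the new points by a segment. Integration along this path shows that $D_\xi^lu$ changes by at most $Ch^{\alpha-l}$. This proves (2).

\step{3}{Sharpness for a non-integer exponent}
Suppose that $\lambda:=\lambda_*(\zeta)<\alpha$ for some $\zeta\in\Sigma\cap Q_1$, and that $\lambda$ is not an integer. The function $U:=U^\zeta_\lambda$ is continuous, lies in $H^1$, and is zero on $\Gamma$. Let $u\in U+H^1_0(\Omega\cap Q_R(\zeta))$ solve the variational equation with $f=0$. It is a solution with $g=0$.

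Take $W$ from Lemma \ref{lem:barrier} with $z_0=\zeta$. By \eqref{eq:freeze} and \eqref{eq:W2},
\[
|AU|\le C|\xi|^{1/2}\rho^{\lambda-1}\le CR^{1/2}AW.
\]
Comparison gives $|u-U|\le CR^{1/2}W\le CR^{1/2}|\xi|^\lambda$, with $C$ independent of $R$. On the ray $\{y=0,\ x'=x'_\zeta,\ t>0\}$, $U$ is a positive multiple of $t^\lambda$. So $u\approx t^\lambda$ on this ray when $R$ is small. By Taylor's formula, $u$ is not of class $C^\alpha$ near $\zeta$.

\step{4}{Sharpness for an integer exponent}
Finally, suppose that $l:=\lambda_*(\zeta)<\alpha$ is an integer. By Lemma \ref{lem:exponent}(3) there is $f\in\cH_{l-1}$ outside $A_\zeta(t\cH_{l-1})$. Let $u\in H^1_0(\Omega\cap Q_R(\zeta))$ solve the variational equation with this source on a small cube.

If $u$ were $C^\alpha$ near $\zeta$, its Taylor polynomial of degree $l$ would be $P_1+\dots+P_l$ with $P_j\in t\cH_{j-1}$. Let $j$ be the first index with $P_j\ne0$, or let $j=l$ if there is none. As $r\to0$, the functions $r^{-j}u(r\xi)$ converge locally uniformly to $P_j$. They solve the dilated equations with sources $r^{l-j}f$. Passing to the limit in the sense of distributions, we get $A_\zeta P_j=0$ if $j<l$, and $A_\zeta P_l=f$ if $j=l$. The first case contradicts Lemma \ref{lem:exponent}(3), and the second contradicts the choice of $f$.
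\end{proof}

\appendix
\section{Auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
(1) Since $y^{\beta(x)}$ increases with $y$, the translations $v\mapsto v_h:=v(x,y+h)$, $h>0$, are contractions of $L^2(\omega)$. By density of continuous functions, they converge strongly to the identity as $h\to0$. So $v_h\to v$ and $Dv_h\to Dv$ in $L^2(\omega)$. For small $h$, the function $v_h$ lies in the unweighted space $W^{1,2}(\HH)$ and has compact support in $U$. It can therefore be approximated in that space by elements of $\Lip_c(U)$. Hence there are $v_k\in\Lip_c(U)$ with $v_k\to v$ and $Dv_k\to Dv$ in $L^2(\omega)$. By \eqref{eq:small} on $Q_1$, they also converge in $L^2(\mu)$.

(2) Let $w_k\in\Lip_c(U)$ converge to $w$. Then $\min\{v,w_k^+\}$ lies in $H^1_0(U)$ by (1), and it converges to $v$ in $H^1(U)$.

(3) Let $v_k\in\Lip_c(Q)$ converge to $v$. Choose $0\le\eta_k\in\Lip_c(Q)$ equal to $1$ on the support of $v_k$. Then $0\le\min\{v,v_k^+\}\le\eta_kw$. So $\min\{v,v_k^+\}\in H^1_0(\Omega\cap Q)$ by (2), and it converges to $v$.
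\end{proof}

\end{document}
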